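\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Elliptic beta integrals for general lens spaces]
{Unit circle elliptic beta integrals\\ for general lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We evaluate the elliptic Selberg integral and prove the $C_n$
transformation formula for the modified elliptic gamma function of an
arbitrary lens space $L(c,k)$. The formulas hold also for $|q|=1$, and
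they yield multiple beta integrals for the general modular quantum
dilogarithm.
\end{abstract}

\maketitle

\section{Introduction}

Exact integration formulas for the elliptic gamma function \cite{Rui}
go back to Spiridonov's elliptic beta integral \cite{S1}. Its Selberg
type extension was conjectured by van Diejen and Spiridonov
\cite{DS0,DS1} and proved by Rains \cite{R1}, who also found a
transformation between $C_n$ integrals of different dimensions. These
formulas require $|q|<1$. Van Diejen and Spiridonov \cite{DS} carried
the univariate and the Selberg type evaluations over to the circle
$|q|=1$. For this they used the modified gamma function of \cite{S2}, a
quotient of two elliptic gamma functions whose bases $q$ and $\tilde q$
are related by $\tau\mapsto-1/\tau$. They also established two multiple
hyperbolic integrals, which extend those of Stokman \cite{Sto}. The limit
from the elliptic to the hyperbolic level was later made rigorous by
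Rains \cite{R2}.

A modular transformation with lower row $(c,-k)$ leads instead to the
lens space $L(c,k)$, and every integral acquires a sum over $\Z/c\Z$.
Two families of lens spaces have been treated at the elliptic level. For
$k=1$ the beta integral is due to Kels \cite{K}, its multiple versions to
Spiridonov \cite{S3}, and the transformations to Kels and Yamazaki
\cite{KY,KY2}. For $k=-1$, \c{C}etin, Gahramanov and Sa\u{g}lam
\cite{CGS} recently proved the univariate beta integral and derived
symmetries of univariate integrals from it. For general $k$ the relevant
elliptic gamma functions have been studied in \cite{FHRZ,JLLL}. The only
beta integral of the above kind that we know for general $k$, however, is
the univariate hyperbolic one of Sarkissian and Spiridonov \cite{SS},
built from Dimofte's quantum dilogarithm \cite{Dim}.

Here we remove the restrictions on the lens space and on the dimension
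together. Our main result, Theorem \ref{thm:selberg}, evaluates the unit
circle elliptic Selberg integral for all coprime $c,k$ and in every
dimension; for $c=1$ it is \cite[Theorem 3]{DS}. It follows from a
transformation formula of the same generality (Theorem \ref{thm:trans}),
and it implies the corresponding versions of both hyperbolic integrals of
\cite{DS} (Theorems \ref{thm:nr} and \ref{thm:aw}). To our knowledge the
elliptic formulas are new for $k\not\equiv\pm1\pmod c$ even in one
variable, and the multiple formulas are new for all
$k\not\equiv1\pmod c$.

The scheme of the proof of Theorem \ref{thm:trans} (determinants, pinching
of contours, density) is that of Rains \cite{R1}, which was adapted to
$k=1$ in \cite{KY}. The passage to the Selberg integral is Gustafson's
double integration \cite{Gus}, as used in \cite{DS1,S3}. The additional
point is that, in the unit circle normalization, the gamma function of
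any lens space has two shifts that obey the same rules as multiplication
by $p$ and by $q$ does for the ordinary elliptic gamma function; see
\eqref{rules} and \eqref{pluecker}.

\section{Preliminaries:\\ theta, elliptic gamma and double sine functions}

We write $\e(x)=e^{2\pi\ii x}$, $\N=\{0,1,\dots\}$ and
$(z;p)_\infty=\prod_{j\ge0}(1-zp^j)$. For $|p|,|q|<1$ let
$$
\theta(z;p)=(z;p)_\infty(p/z;p)_\infty,\qquad
\Gamma(z;q,p)=\prod_{i,j\ge0}\frac{1-q^{i+1}p^{j+1}/z}{1-zq^ip^j}.
$$
Then $\theta(pz;p)=\theta(1/z;p)=-\theta(z;p)/z$. The antisymmetric kernel
$\{z,w\}=z^{-1}\theta(zw;p)\theta(z/w;p)$ satisfies the Weierstrass
relation
\begin{equation}\label{weier}
\{z_1,w_1\}\{z_2,w_2\}-\{z_2,w_1\}\{z_1,w_2\}=\{z_1,z_2\}\{w_1,w_2\}.
\end{equation}

Throughout the paper the periods are subject only to
\begin{equation}\label{periods}
\im(\omega_3/\omega_1)>0,\qquad \im(\omega_3/\omega_2)>0 ,
\end{equation}
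which allows $\omega_1/\omega_2>0$. The modified elliptic gamma function is
\begin{equation}\label{G1}
G_1(u;\omega_1,\omega_2,\omega_3)=e^{-\pi\ii\Pi(u)}\,
\Gamma\big(\e(-u/\omega_3);\e(-\omega_1/\omega_3),\e(-\omega_2/\omega_3)\big),
\end{equation}
where
$\Pi(u)=v\,(v^2-\frac14\sum_j\omega_j^2)/(3\omega_1\omega_2\omega_3)$ and
$v=u-\frac12\sum_j\omega_j$. We quote its properties from
\cite[Section 3]{DS} (see also \cite{FV,S2}). It is symmetric in
$\omega_1,\omega_2$, and
\begin{equation}\label{G1eq}
\begin{gathered}
G_1(u+\omega_1)=\theta\big(\e(u/\omega_2);\e(\omega_3/\omega_2)\big)G_1(u),
\qquad G_1(u+\omega_3)=e^{-\pi\ii B_{2,2}(u)}G_1(u),\\
G_1(u)\,G_1(\omega_1+\omega_2+\omega_3-u)=1,
\end{gathered}
\end{equation}
with $B_{2,2}(u)=u(u-\omega_1-\omega_2)/\omega_1\omega_2
+(\omega_1^2+3\omega_1\omega_2+\omega_2^2)/6\omega_1\omega_2$. If
$\im(\omega_1/\omega_2)>0$, and if $q_1=\e(\omega_1/\omega_2)$ and
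$\tilde q_1=\e(-\omega_2/\omega_1)$, then
\begin{equation}\label{G1quot}
G_1(u)=\frac{\Gamma(\e(u/\omega_2);q_1,\e(\omega_3/\omega_2))}
{\Gamma(\tilde q_1\e(u/\omega_1);\tilde q_1,\e(\omega_3/\omega_1))}.
\end{equation}

For $\re\omega_1,\re\omega_2>0$ the reciprocal of the double sine
function is given in the strip $0<\re u<\re(\omega_1+\omega_2)$ by
$$
\gamma_1(u;\omega_1,\omega_2)=\exp\Big(-\int_{\R+\ii0}
\frac{e^{us}}{(1-e^{\omega_1s})(1-e^{\omega_2s})}\frac{ds}{s}\Big).
$$
It extends meromorphically to $\C$ and satisfies \cite{KLS}
\begin{equation}\label{g1eq}
\gamma_1(u+\omega_1)=(1-\e(u/\omega_2))\gamma_1(u),\qquad
\gamma_1(u)\gamma_1(\omega_1+\omega_2-u)=e^{\pi\ii B_{2,2}(u)}.
\end{equation}
For $\im(\omega_1/\omega_2)>0$ it equals
$(\tilde q_1\e(u/\omega_1);\tilde q_1)_\infty/(\e(u/\omega_2);q_1)_\infty$.
Raising the contour to $\R+\ii\delta$, with $\delta>0$ small, gives
\begin{equation}\label{g1est}
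|\log\gamma_1(u)|\le Ce^{-\delta\im u},
\end{equation}
uniformly for $\re u$ in compact subsets of
$(0,\re(\omega_1+\omega_2))$. When $\omega_3\in\ii\R_{>0}$ we also have
Narukawa's product \cite{Nar}
\begin{equation}\label{nar}
G_1(u)=\prod_{l\ge0}\frac{\gamma_1(u+l\omega_3)}
{\gamma_1(\omega_1+\omega_2-u+(l+1)\omega_3)}.
\end{equation}
For $\im(\omega_1/\omega_2)>0$ this is a rearrangement of \eqref{G1quot},
and \eqref{g1est} continues it to the other values of the periods.

\section{The modified elliptic gamma function of a lens space}

Fix integers $c\ge1$ and $k,k'$ with $kk'\equiv1\pmod c$. Our variables
$x=(u,m)$ consist of a complex number $u$ and a label $m$. They lie in the
groups
$$
\K=\C\times(\Z/c\Z)\ \subset\ \LL=\C\times(\tfrac12\Z/c\Z).
$$
A \emph{sector} is one of the two cosets of $\K$ in $\LL$. Sums and
differences of two elements of the same sector lie in $\K$, and every
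element of $\K$ has a half in $\LL$. Put
$$
E_1=(\omega_1,k),\quad E_2=(\omega_2,-1),\quad E_3=(\omega_3,0),\quad
E=E_1+E_2,\quad \Omega=E+E_3 .
$$
The \emph{height} $h(x)=-\im(u/\omega_3)$ is positive on $E_1$ and $E_2$
and vanishes on $E_3$. The characters
$$
\xi(x)=\e\Big(\frac{u}{c\omega_2}+\frac mc\Big),\qquad
\eta(x)=\e\Big(\frac{u}{c\omega_1}-\frac{k'm}c\Big)
$$
of $\LL$ satisfy $\xi(E_2)=\eta(E_1)=1$. They determine four bases
$$
q=\xi(E_1),\qquad p=\xi(E_3),\qquad \tilde q=\eta(E_2)^{-1},\qquad
r=\eta(E_3).
$$
With $\tau=(\omega_1/\omega_2+k)/c$ we have $q=\e(\tau)$ and
$$
\tilde q=\e\Big(\frac{-k'\tau+(kk'-1)/c}{c\tau-k}\Big).
$$
Thus every modular transformation other than a translation occurs, and
$|q|=1$ exactly when $\omega_1/\omega_2>0$.

Let $J(m)$ be the set of the $c$ pairs $0\le i,j<c$ with
$j\equiv m+ki\pmod c$. For $x\in\K$ define
\begin{equation}\label{G}
G(x)=\prod_{(i,j)\in J(m)}
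G_1(u+i\omega_1+j\omega_2;\,c\omega_1,c\omega_2,\omega_3).
\end{equation}

\begin{theorem}\label{thm:G}
The poles of $G$ form the set $\PP=-\N E_1-\N E_2+\Z E_3$, the pole at $0$
is simple, and the zeros form the set $\Omega-\PP$. One has
\begin{subequations}
\begin{gather}
G(x+E_1)=\theta(\xi(x);p)G(x),\qquad G(x+E_2)=\theta(\eta(x);r)G(x),
\label{shift}\\
G(x+E_3)=\beta(x)G(x),\qquad G(x)G(\Omega-x)=1,\label{refl}
\end{gather}
where
\begin{equation}\label{beta}
\beta(x)=\beta(0)\exp\Big(-\frac{\pi\ii}{c}\Big[
\frac{u(u-\omega_1-\omega_2)}{\omega_1\omega_2}+k'm(m+1)-(c+1)m\Big]\Big)
\end{equation}
and $\beta(0)\ne0$. For $|q|<1$,
\begin{equation}\label{quot}
G(x)=\frac{\Gamma(\xi(x);q,p)}{\Gamma(\tilde q\eta(x);\tilde q,r)}.
\end{equation}
\end{subequations}
\end{theorem}

\begin{proof}
The divisor is read off from \eqref{G1}. In passing from $G(x)$ to
$G(x+E_1)$, the factor with $i=0$, $j\equiv m$ is replaced by the one with
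$i=c$, and the other factors are permuted. Now \eqref{G1eq} gives the first
equation in \eqref{shift}. The second comes in the same way from the factor
with $j=0$, $i\equiv-k'm$. The reflection formula holds because
$(i,j)\mapsto(c-1-i,c-1-j)$ maps $J(m)$ onto $J(k-1-m)$.

Each of $i,j$ takes every value $0,\dots,c-1$ once on $J(m)$. Summing the
polynomials $B_{2,2}$ therefore gives the dependence on $u$ in
\eqref{beta}. The dependence on $m$ is then forced by
$\beta(x+E_2)=-\beta(x)/\eta(x)$, which follows from \eqref{shift}.

Finally, by \eqref{G1quot} the factor $(i,j)$ of \eqref{G} equals
$\Gamma(\xi(x)q^i;q^c,p)/\Gamma(\eta(x)\tilde q^{\,c-j};\tilde q^{\,c},r)$.
Since $\prod_{i=0}^{c-1}\Gamma(zq^i;q^c,p)=\Gamma(z;q,p)$, we obtain
\eqref{quot}.
\end{proof}

\begin{remark}\label{rem:lens}
Put $Z=\e(-u/\omega_3)$ and $\lambda_j=\e(-\omega_j/\omega_3)$. By
\eqref{G1}, $G(u,m)$ is the exponential of a cubic polynomial in $u$ times
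$$
\prod_{\substack{i,j\ge1\\ j\equiv ki-m}}(1-\lambda_1^i\lambda_2^j/Z)\Big/
\prod_{\substack{i,j\ge0\\ j\equiv ki+m}}(1-Z\lambda_1^i\lambda_2^j).
$$
For $k=1$ this is the product underlying \cite{K,S3,KY}, and for $k=-1$ it
is the one in \cite{CGS}. Such products and their factorizations of the
type \eqref{quot} appear in \cite{FHRZ,JLLL}. Theorem \ref{thm:G} only
records them in the normalization that we need.
\end{remark}

We abbreviate $f(\pm x)=f(x)f(-x)$ and $f(t\pm x)=f(t+x)f(t-x)$, and
likewise for two signs. Theorem \ref{thm:G} shows that
\begin{equation}\label{vec}
\frac1{G(\pm x)}=\frac{G(\Omega-x)}{G(-x)}
=\beta(x)\,\theta(\xi(-x);p)\,\theta(\eta(-x);r)
\end{equation}
is entire. It also gives $\beta(E-x)=\beta(x)$ and
\begin{equation}\label{bichar}
\beta(x+x')\beta(0)=\beta(x)\beta(x')\langle x,x'\rangle,\qquad
\langle x,x'\rangle=\e\Big(-\frac{uu'}{c\omega_1\omega_2}-\frac{k'mm'}c\Big).
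\end{equation}

\section{The elliptic beta integral on the unit circle}

For a function on the sector with labels in $\nu+\Z$, where
$\nu\in\{0,\frac12\}$, we put
\begin{equation}\label{measure}
\int f(z)\,dz=\sum_{m\in(\nu+\Z)/c\Z}\ \int_{-\omega_3/2}^{\omega_3/2}
f(u,m)\,\frac{du}{c\omega_2},
\end{equation}
the path being straight. Integration variables always run over the sector
of the parameters $t_a$. The normalizing constant is
\begin{equation}\label{kappa}
\kappa=\frac{4\pi\ii}{c\omega_2}\lim_{u\to0}uG(u,0).
\end{equation}
It is holomorphic and nonzero on the domain \eqref{periods}. For $|q|<1$,
formula \eqref{quot} gives
$\kappa=-2(\tilde q;\tilde q)_\infty/
\big((q;q)_\infty(p;p)_\infty(r;r)_\infty\big)$, the same expression as in
\cite{DS}.

\begin{theorem}\label{thm:beta}
Let $t_1,\dots,t_6$ lie in one sector, with $h(t_a)>0$ and
$\sum_at_a=\Omega$. Then
$$
\int\frac{\prod_{a=1}^6G(t_a\pm z)}{G(\pm2z)}\,dz
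=\kappa\prod_{1\le a<b\le6}G(t_a+t_b).
$$
\end{theorem}

This is the case $n=1$, $\tilde n=0$ of Theorem \ref{thm:trans} below.
For $c=1$ it is \cite[Theorem 2]{DS}, which was reduced there to \cite{S1}
by means of \eqref{G1}. For general $k$ the same substitution leads to an
integral of the products in Remark \ref{rem:lens} that had not been
evaluated, so we give a direct proof. It rests on the fact that the
contours in \eqref{measure} are closed, which follows from the next lemma.

\begin{lemma}\label{lem:per}
Let $t,t',z$ lie in one sector. The shift $z\mapsto z+E_3$ multiplies
$G(t\pm z)G(t'\pm z)$ by $\langle t+t'-\Omega,2z+E_3\rangle$, and it
multiplies $1/G(\pm2z)$ by $\langle2\Omega,2z+E_3\rangle$.
\end{lemma}

\begin{proof}
With $s=\Omega-t'$ the first function is $G(t\pm z)/G(s\pm z)$. By
\eqref{bichar} its multiplier is
$$
\frac{\beta(t+z)}{\beta(s+z)}\,\frac{\beta(s-z-E_3)}{\beta(t-z-E_3)}
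=\langle t-s,2z+E_3\rangle .
$$
Next, $1/G(\pm x)=G(x+\Omega)/G(x)$ gains the factor
$\langle\Omega,x\rangle\beta(\Omega)/\beta(0)$ under $x\mapsto x+E_3$.
Apply this at $x=2z$ and at $x=2z+E_3$, and use
$\beta(\Omega)^2=\beta(-E_3)^2=\beta(0)^2\langle\Omega,E_3\rangle$.
\end{proof}

\section{Multiple integrals}

For $z=(z_1,\dots,z_n)$ let
$$
\Delta(z)=\prod_{1\le i<j\le n}\frac1{G(\pm z_i\pm z_j)}
\prod_{i=1}^n\frac1{G(\pm2z_i)}.
$$
Let $n,\tilde n\ge0$ and $N=n+\tilde n+2$. We call $t=(t_1,\dots,t_{2N})$
\emph{balanced} if its entries lie in one sector and
$\sum_at_a=(\tilde n+1)\Omega$. For such $t$ with all $h(t_a)>0$ put
\begin{equation}\label{In}
I_n(t)=\frac1{\kappa^nn!}\int\Delta(z)\prod_{i=1}^n\prod_{a=1}^{2N}
G(t_a\pm z_i)\,dz_1\cdots dz_n,\qquad I_0=1 .
\end{equation}
The integrand is $E_3$-periodic in each $z_i$. Indeed, its multiplier
$\langle\sum_at_a-N\Omega+(n-1)\Omega+2\Omega,\,2z_i+E_3\rangle$ from
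Lemma \ref{lem:per} equals $1$.

\begin{theorem}\label{thm:trans}
Let $R\in\LL$ satisfy $2R=\Omega$, and let $t$ be balanced with
$0<h(t_a)<h(R)$. Then
\begin{equation}\label{trans}
I_n(t_1,\dots,t_{2N})=\prod_{1\le a<b\le2N}G(t_a+t_b)\;
I_{\tilde n}(R-t_1,\dots,R-t_{2N}).
\end{equation}
If $\tilde n=0$, the conditions $h(t_a)<h(R)$ may be omitted.
\end{theorem}

The two choices of $R$ differ by $(0,c/2)$. They give the same right-hand
side, as one sees by translating all integration variables by this element.
We prove Theorem \ref{thm:trans} in Section \ref{sec:trans}. Its case
$\tilde n=0$ leads to our main result.

\begin{theorem}\label{thm:selberg}
Let the periods satisfy \eqref{periods} and let $n\ge1$. Suppose that
$g\in\K$, that $t_1,\dots,t_6$ lie in one sector, and that
$$
h(g)>0,\qquad h(t_a)>0,\qquad (2n-2)g+\sum_{a=1}^6t_a=\Omega .
$$
Then
\begin{multline}\label{selberg}
\frac1{\kappa^nn!}\int\prod_{1\le i<j\le n}
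\frac{G(g\pm z_i\pm z_j)}{G(\pm z_i\pm z_j)}
\prod_{i=1}^n\frac{\prod_{a=1}^6G(t_a\pm z_i)}{G(\pm2z_i)}\,dz_1\cdots dz_n\\
=\prod_{j=1}^n\frac{G(jg)}{G(g)}\prod_{1\le a<b\le6}G((j-1)g+t_a+t_b).
\end{multline}
\end{theorem}

\begin{proof}
Denote the left-hand side by $S_n(t)$. The case $n=1$ is Theorem
\ref{thm:beta}, so let $n\ge2$. For fixed labels both sides are holomorphic
on a convex domain of parameters. We may therefore assume
$h(t_6)>h(g)/2$. Choose a half $\hat g\in\LL$ of $g$ and put
$$
v=(n-1)g+t_6,\qquad s_1=\Omega-v-\hat g,\qquad s_2=t_6-\hat g .
$$
All three have positive height, since
$s_1=(2n-3)\hat g+t_1+\dots+t_5$. Let $z_1,\dots,z_n$ run over the sector
of $t_1$, and $w_1,\dots,w_{n-1}$ over that of $t_1+\hat g$. Let $D$ be the
integral of
$$
\frac{\Delta(z)\Delta(w)}{\kappa^{2n-1}n!\,(n-1)!}
\prod_{i,j}G(\hat g\pm z_i\pm w_j)
\prod_{i}\Big(G(v\pm z_i)\prod_{a=1}^5G(t_a\pm z_i)\Big)
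\prod_{j}G(s_1\pm w_j)G(s_2\pm w_j).
$$
This function is continuous on the compact domain of integration.

The $w$-integral is $I_{n-1}$ with the parameters $\hat g\pm z_i,s_1,s_2$,
whose sum is $\Omega$. Evaluate it by Theorem \ref{thm:trans} with
$\tilde n=0$. We have $G(\hat g+s_1\pm z_i)G(v\pm z_i)=1$,
$\hat g+s_2=t_6$ and $s_1+s_2=\Omega-ng$. Hence
$D=G(g)^nS_n(t)/G(ng)$.

The $z$-integral is $I_n$ with the parameters
$\hat g\pm w_j,t_1,\dots,t_5,v$, whose sum is again $\Omega$. Evaluating it
first and using $G(\hat g+v\pm w_j)G(s_1\pm w_j)=1$, we get
$$
D=G(g)^{n-1}\prod_{1\le a<b\le5}G(t_a+t_b)\prod_{a=1}^5G(t_a+v)\;
S_{n-1}(t_1+\hat g,\dots,t_5+\hat g,t_6-\hat g).
$$
The parameters of $S_{n-1}$ satisfy the hypotheses of the theorem.
Comparing the two expressions for $D$ gives \eqref{selberg} by induction on
$n$.
\end{proof}

We turn to the degenerations, for which we assume
$\re\omega_1,\re\omega_2>0$. Define
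$$
\gamma(x)=\prod_{(i,j)\in J(m)}
\gamma_1(u+i\omega_1+j\omega_2;c\omega_1,c\omega_2).
$$
This is the modular quantum dilogarithm of \cite{Dim,SS}; for $|q|<1$ it
equals $(\tilde q\eta(x);\tilde q)_\infty/(\xi(x);q)_\infty$. Let $\Delta_0$
and $\kappa_0$ be $\Delta$ and $\kappa$ with $G$ replaced by $\gamma$, so
that $\kappa_0=-2(\tilde q;\tilde q)_\infty/(q;q)_\infty$ for $|q|<1$. In
the next two theorems the segment in \eqref{measure} is replaced by the
imaginary axis, oriented upwards. For $x=(u,m)$ we write $\re x=\re u$,
$\im x=\im u$ and $\ell(x)=\re(u/\omega_1\omega_2)$. Note that $\ell(E)>0$.

\begin{theorem}\label{thm:nr}
Let $g\in\K$, let $t_1,\dots,t_5$ lie in one sector, and put
$B=(2n-2)g+\sum_{a=1}^5t_a$. If $\re g$, $\ell(g)$ and all $\re t_a$ are
positive and $\re B<\re E$, then
\begin{multline}\label{nr}
\frac1{\kappa_0^nn!}\int\Delta_0(z)\prod_{i<j}\gamma(g\pm z_i\pm z_j)
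\prod_{i=1}^n\frac{\prod_{a=1}^5\gamma(t_a\pm z_i)}{\gamma(B\pm z_i)}
\,dz_1\cdots dz_n\\
=\prod_{j=1}^n\frac{\gamma(jg)}{\gamma(g)}\,
\frac{\prod_{1\le a<b\le5}\gamma((j-1)g+t_a+t_b)}
{\prod_{a=1}^5\gamma(B-(j-1)g-t_a)}.
\end{multline}
\end{theorem}

\begin{theorem}\label{thm:aw}
Let $g\in\K$, let $t_1,\dots,t_4$ lie in one sector, and put
$A=(2n-2)g+\sum_{a=1}^4t_a$. If $\re g$, $\ell(g)$ and all $\re t_a$ are
positive and $\ell(A)<\ell(E)$, then
\begin{multline}\label{aw}
\frac1{\kappa_0^nn!}\int\Delta_0(z)\prod_{i<j}\gamma(g\pm z_i\pm z_j)
\prod_{i=1}^n\prod_{a=1}^4\gamma(t_a\pm z_i)\,dz_1\cdots dz_n\\
=\prod_{j=1}^n\frac{\gamma(jg)}{\gamma(g)}\,
\frac{\prod_{1\le a<b\le4}\gamma((j-1)g+t_a+t_b)}{\gamma(A-(j-1)g)}.
\end{multline}
\end{theorem}

For $c=1$ these are Theorems 4 and 5 of \cite{DS}. For $n=1$, formula
\eqref{nr} is the integral of \cite{SS} in another normalization. The
proofs are given in Section \ref{sec:lim}.

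\section{Proof of Theorem \ref{thm:trans}}\label{sec:trans}

Put $P=E_1$ and $Q=E_2+E_3$, so that $\Omega=P+Q$. Until the last paragraph
of this section we assume that
\begin{equation}\label{special}
\omega_1/(\omega_2+\omega_3)\ \text{is a positive irrational number.}
\end{equation}
Then $\omega_1,\omega_2,\omega_3$ are linearly independent over
$\mathbb{Q}$.

\subsection*{Continuation and pinching}
Modulo $E_3$, a sector is a union of $c$ cylinders. Since $\Delta$ is
entire, the poles of the integrand of \eqref{In} in each variable lie in
$U\cup(-U)$, where $U=\bigcup_a(t_a-\PP)$. Suppose that $t_a+t_b\notin\PP$
for all $a\le b$. Then $U$ and $-U$ are disjoint, so there is a contour
$\mathcal C$ that winds once around each cylinder and has $U$ on its right
and $-U$ on its left. Integration over $\mathcal C^n$ continues $I_n$
holomorphically to all such balanced $t$.

Call $t$ \emph{regular} if $t_a+t_b\notin\PP\cup(\Omega-\PP)$ for all
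$a\le b$. Both sides of \eqref{trans} are holomorphic at regular points.
For fixed labels the regular points form the complement of a locally finite
union of complex hyperplanes, which is connected.

\begin{lemma}\label{lem:pinch}
Let $n\ge1$. Let $t$ tend, through regular points, to a balanced point at
which $t_1+t_2=0$ and at which no other sum $t_a+t_b$, $a\le b$, lies in
$\PP\cup(\Omega-\PP)$. Then
$$
\lim\frac{I_n(t)}{G(t_1+t_2)}
=\prod_{a\ge3}G(t_1+t_a)G(t_2+t_a)\;I_{n-1}(t_3,\dots,t_{2N}).
$$
\end{lemma}

\begin{proof}
Move $\mathcal C$ across the two simple poles $z=\pm t_1$. The new contour
$\mathcal C'$ is not pinched in the limit. We may take it fixed and away
from the zeros of $G(t_2\pm z)$. The integral over $(\mathcal C')^n$ stays
bounded, so it disappears after division by $G(t_1+t_2)$. Terms with two or
more residues vanish, because $\Delta(z)=0$ for $z_i=\pm z_j$.

There remain $2n$ equal terms with one residue. By \eqref{kappa}, a
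clockwise circle around $t_1$ integrates $G(t_1-z)$ to $\kappa/2$. These
terms therefore add up to
\begin{multline*}
\frac{G(t_2\pm t_1)\prod_{a\ge3}G(t_a\pm t_1)}{G(-2t_1)\,\kappa^{n-1}(n-1)!}\\
\times\int_{(\mathcal C')^{n-1}}\Delta(z)\prod_{i=1}^{n-1}
\frac{G(t_2\pm z_i)}{G(-t_1\pm z_i)}\prod_{a\ge3}G(t_a\pm z_i)\,
dz_1\cdots dz_{n-1}.
\end{multline*}
Now divide by $G(t_1+t_2)$ and let $t_2\to-t_1$.
\end{proof}

\subsection*{Two theta functions}
Define the entire functions
$$
\varphi(x)=\frac{G(x+P)}{G(x)}=\theta(\xi(x);p),\qquad
\psi(x)=\frac{G(x+Q)}{G(x)}=\beta(x)\theta(\eta(-x);r).
$$
The reflection formula gives $\varphi(Q-x)=\varphi(x)$ and
$\psi(P-x)=\psi(x)$. Also
$\psi(x+P)/\psi(x)=\varphi(x+Q)/\varphi(x)=-1/\xi(x)$. Hence, with one and
the same character $\xi$,
\begin{equation}\label{rules}
\begin{gathered}
\varphi(-x)=\varphi(x+Q)=-\frac{\varphi(x)}{\xi(x)},\qquad
\psi(-x)=\psi(x+P)=-\frac{\psi(x)}{\xi(x)},\\
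\frac1{G(\pm x)}=-\frac{\varphi(x)\psi(x)}{\xi(x)}.
\end{gathered}
\end{equation}
For $f\in\{\varphi,\psi\}$ and $z,w$ in one sector, put
$[z,w]_f=f(z\pm w)/\xi(z)$. By \eqref{rules} these kernels are
antisymmetric, and $1/G(\pm z\pm w)=[z,w]_\varphi[z,w]_\psi$. Both of them
satisfy
\begin{equation}\label{pluecker}
[z_1,w_1][z_2,w_2]-[z_2,w_1][z_1,w_2]=[z_1,z_2][w_1,w_2].
\end{equation}
For $\varphi$ this is \eqref{weier}. For $\psi$, note that by \eqref{beta}
the product $\beta(z+w)\beta(z-w)$ is a function of $z$ times a function of
$w$. Thus $[z,w]_\psi=F(z)\tilde F(w)\{\eta(z),\eta(w)\}$, where the last
kernel has base $r$ and $F,\tilde F$ do not vanish. By antisymmetry
$\tilde F/F$ is constant, and so \eqref{weier} applies again.

Fixing $w_1,w_2$ in \eqref{pluecker}, we see that
$[z,w]=f_1(z)f_2(w)-f_2(z)f_1(w)$ for some functions $f_1,f_2$. Cauchy's
determinant then gives
\begin{equation}\label{cauchy}
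\det_{1\le i,j\le n}\frac1{[X_i,z_j]}
=\frac{\prod_{i<j}[X_i,X_j][z_j,z_i]}{\prod_{i,j}[X_i,z_j]}.
\end{equation}

\subsection*{The determinantal case}
Fix halves of $P$ and $Q$, and take $R=P/2+Q/2$. Let $n=\tilde n$, and let
$t$ consist of the elements
$$
Q/2\pm x_i,\qquad P/2\pm y_i\qquad(0\le i\le n),
$$
where all $|h(x_i)|$ and $|h(y_i)|$ are less than
$\frac14\min(h(P),h(Q))$. Write $I_n(x;y)$ for the integral. Then $R-t$ is
the same configuration with $x$ and $y$ interchanged. Put $X_i=Q/2+x_i$ and
$Y_i=P/2+y_i$. Since $G(v)G(Q-v)=1/\varphi(v)$ and $G(v)G(P-v)=1/\psi(v)$,
the integrand is
$$
\prod_{1\le i<j\le n}[z_i,z_j]_\varphi[z_i,z_j]_\psi
\prod_{j=1}^n\frac1{G(\pm2z_j)\prod_{i=0}^n\varphi(X_i\pm z_j)\psi(Y_i\pm z_j)}.
$$
From $G(P)G(Q)=1$, $G(R\pm v)=1$ and
$G(Q\pm v)=1/G(P\pm v)=\psi(v)/\varphi(v)$ we find
$$
\prod_{a<b}G(t_a+t_b)=\prod_{0\le i<j\le n}
\frac{[x_i,x_j]_\psi[y_i,y_j]_\varphi}{[x_i,x_j]_\varphi[y_i,y_j]_\psi}.
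$$
So \eqref{trans} asserts that
$$
M_n(x;y)=I_n(x;y)\prod_{0\le i<j\le n}[x_i,x_j]_\varphi[y_i,y_j]_\psi
$$
is symmetric in $x$ and $y$. This is clear for $n=0$.

By \eqref{rules},
\begin{equation}\label{XX}
\xi(X_i+X_j)[X_i,X_j]_\varphi=-\xi(Q/2)[x_i,x_j]_\varphi ,
\end{equation}
which turns \eqref{cauchy} into
$$
\frac{\prod_{1\le i<j\le n}[z_i,z_j]_\varphi}{\prod_{i,j=1}^n\varphi(X_i\pm z_j)}
=\frac{\det_{1\le i,j\le n}\big(1/\varphi(X_i\pm z_j)\big)}
{\prod_{1\le i<j\le n}\xi(Q/2)[x_i,x_j]_\varphi}.
$$
The same holds with $\psi,Y,y,P$ in place of $\varphi,X,x,Q$. Integrating
the product of the two determinants (Andr\'eief's identity) yields
$$
M_n(x;y)=\xi(R)^{-n(n-1)/2}\det_{1\le i,j\le n}M_1(x_0,x_i;y_0,y_j).
$$
It therefore suffices to treat $n=1$.

Let a prime or $\partial$ denote differentiation in the complex component.
Differentiating \eqref{pluecker} with respect to $w_1$ at $w_1=w_2=z$ and
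using \eqref{XX}, we get
$$
L_\varphi(z):=\partial_z\log\frac{\varphi(X_0\pm z)}{\varphi(X_1\pm z)}
=-\frac{\xi(Q/2)\varphi'(0)\,[x_0,x_1]_\varphi\,\varphi(2z)}
{\xi(z)\,\varphi(X_0\pm z)\varphi(X_1\pm z)}.
$$
Define $L_\psi$ in the same way from $\psi,Y_0,Y_1$. The last formula of
\eqref{rules} now gives
$$
M_1(x;y)=-\frac1{\kappa\,\xi(R)\varphi'(0)\psi'(0)}
\int L_\varphi(z)L_\psi(z)\,dz .
$$

By \eqref{bichar}, the shift by $E_3$ changes $\varphi'/\varphi$ and
$\psi'/\psi$ by additive constants. Subtracting suitable multiples of $u$
from $(\varphi'/\varphi)(Q/2+z)$ and $(\psi'/\psi)(P/2+z)$, we obtain
$E_3$-periodic functions $\zeta_\varphi(z)$ and $\zeta_\psi(z)$. Their
poles have heights in $(\frac12+\Z)h(Q)$ and $(\frac12+\Z)h(P)$,
respectively. Since $\varphi(X_i-z)=\varphi(Q/2-x_i+z)$, and similarly for
$\psi$, we have
$$
L_\varphi(z)=\sum_{i=0}^1\sum_{\epsilon=\pm1}(-1)^i\zeta_\varphi(z+\epsilon x_i),
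\qquad
L_\psi(z)=\sum_{j=0}^1\sum_{\epsilon=\pm1}(-1)^j\zeta_\psi(z+\epsilon y_j);
$$
the subtracted linear terms cancel in these sums.

For $v\in R+\K$ with $|h(v)|<h(Q)/2$, let
$H(v)=\int\zeta_\varphi(z+v)\zeta_\psi(z)\,dz$, taken over the sector of
$P/2$. Translating the variable and moving the contour back, we find
$$
\int\zeta_\varphi(z+\epsilon x_i)\zeta_\psi(z+\epsilon'y_j)\,dz
=H(\epsilon x_i-\epsilon'y_j).
$$
Our bounds on the heights ensure that no pole is crossed. Consequently
$$
\int L_\varphi L_\psi\,dz=\sum_{i,j=0}^1(-1)^{i+j}
\sum_{\epsilon,\epsilon'=\pm1}H(\epsilon x_i+\epsilon'y_j).
$$
This is symmetric in $x$ and $y$, as required.

\subsection*{Merging pairs of parameters}
Let $\mathcal A$ be the set of elements $iP+jQ$ with either $i\ge1$,
$j\le0$, or $i\le0$, $j\ge1$. Call $|i-j|$ the weight of such an element;
only $P$ and $Q$ have weight one. The set $\mathcal A$ is stable under
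$\sigma\mapsto\Omega-\sigma$. By the independence of the periods it does
not meet $\PP\cup(\Omega-\PP)$.

For $\sigma\in\mathcal A^N$ with $\sum_j\sigma_j=(\tilde n+1)\Omega$, let
$V(\sigma)$ be the set of balanced $t$ with $t_{2j-1}+t_{2j}=\sigma_j$ for
all $j$. It is a union of copies of $\C^N$, and in each copy the regular
points form a dense connected open set. Call $\sigma$ \emph{good} if
\eqref{trans} holds at all regular points of $V(\sigma)$. We claim that
every $\sigma$ is good, and we use induction on the total weight minus $N$.

If all entries have weight one, then $P$ and $Q$ each occur $\tilde n+1$
times, and $n=\tilde n$. The determinantal case covers a nonempty open
subset of every copy of $\C^N$, so $\sigma$ is good.

Next suppose that $(\sigma',\sigma'',\sigma_2,\dots,\sigma_N)$ is good for
the dimensions $(n+1,\tilde n)$ and that $\sigma'+\sigma''\in\mathcal A$.
In the corresponding identity we have $t_1+t_2=\sigma'$ and
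$t_3+t_4=\sigma''$. Divide it by $G(t_2+t_3)$ and let $t_2+t_3\to0$, the
remaining free parameters being generic. In the limit
$t_1+t_4=\sigma'+\sigma''$, so $t_2+t_3$ is the only sum that violates
regularity. Hence Lemma \ref{lem:pinch} applies to the left-hand side.

On the right-hand side the integral is holomorphic at the limit point. Its
parameters $R-t_2$ and $R-t_3$ then add up to $\Omega$, so they drop out by
\eqref{refl}. The factors $G(t_2+t_a)G(t_3+t_a)$ are finite and nonzero,
and they cancel from the two sides. What remains is \eqref{trans} for the
parameters $t_1,t_4,t_5,\dots$. Thus
$(\sigma'+\sigma'',\sigma_2,\dots,\sigma_N)$ is good for $(n,\tilde n)$.

Formula \eqref{trans} is invariant under
$(n,\tilde n,t)\mapsto(\tilde n,n,R-t)$. Therefore, if
$(\sigma',\sigma'',\sigma_2,\dots,\sigma_N)$ is good for $(n,\tilde n+1)$
and $\sigma'+\sigma''-\Omega\in\mathcal A$, then
$(\sigma'+\sigma''-\Omega,\sigma_2,\dots,\sigma_N)$ is good for
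$(n,\tilde n)$.

Every element of $\mathcal A$ of weight greater than one arises by one of
these two operations from two elements whose weights add up to its own.
Indeed,
\begin{align*}
iP+jQ&=\big((i-1)P+jQ\big)+P&&(i\ge2,\ j\le0),\\
P+jQ&=\big(P+(j+1)Q\big)+P-\Omega&&(j\le-1),
\end{align*}
and similarly with $P$ and $Q$ interchanged. Such a splitting preserves the
total weight and raises $N$ by one. This completes the induction.

\subsection*{Density}
By \eqref{special}, the group $\Z P+\Z Q$ lies in
$\Lambda=\R\omega_1\times(\Z/c\Z)$. It is dense there, because $cP$ and
$cQ$ generate a dense subgroup of $\R\omega_1\times\{0\}$ and the label of
$Q$ generates $\Z/c\Z$. The elements $iP+jQ$ outside $\mathcal A$ have
$i,j\ge1$ or $i,j\le0$, so only finitely many of them lie in any bounded
set. It follows that the good $\sigma$ are dense in
$\{\sigma\in\Lambda^N:\sum_j\sigma_j=(\tilde n+1)\Omega\}$.

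By continuity, \eqref{trans} holds at every regular $t$ for which all
$t_{2j-1}+t_{2j}$ lie in $\Lambda$. For any fixed labels, this condition
says that $N-1$ of the $2N-1$ complex affine coordinates are real. The
identity theorem now gives \eqref{trans} at all regular points.

It remains to remove \eqref{special}. Fix $\omega_3$ and the labels. The
conditions \eqref{periods} and $0<h(t_a)<h(R)$ define a convex domain of
balanced $(t,\omega_1,\omega_2)$, on which both sides of \eqref{trans} are
holomorphic. They agree whenever $\omega_1/(\omega_2+\omega_3)$ is a
positive irrational number, and hence they agree everywhere. For
$\tilde n=0$ both sides are holomorphic on the larger convex domain
$h(t_a)>0$, and the identity extends to it. \qed

\section{Proof of Theorems \ref{thm:nr} and \ref{thm:aw}}\label{sec:lim}

We use dominated convergence, as was done for $c=1$ in \cite{R2}. Arguing
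as in Theorem \ref{thm:G}, we obtain from \eqref{g1eq}
\begin{gather*}
\gamma(x+E_1)=(1-\xi(x))\gamma(x),\qquad
\gamma(x+E_2)=(1-\eta(x))\gamma(x),\\
\beta(x)\gamma(x)\gamma(E-x)=1 .
\end{gather*}
The function $\gamma$ has no poles for $\re x>0$ and no zeros for
$\re x<\re E$. In the strip $0<\re x<\re E$ it obeys the bound
\eqref{g1est}. Hence, uniformly in vertical strips, $\gamma(x)\to1$ as
$\im x\to+\infty$ and $\beta(x)\gamma(x)\to1$ as $\im x\to-\infty$.

For $z=(\ii y,m)$ with $y$ real, \eqref{beta} therefore gives
$$
|\gamma(t\pm z)|\le CW_t(y)\quad(\re t>0),\qquad
|\gamma(t\pm z)|^{-1}\le CW_t(y)^{-1}\quad(\re t<\re E),
$$
locally uniformly in $t$, where
$$
W_t(y)=\exp\frac\pi c\Big(y^2\im\frac1{\omega_1\omega_2}+|y|\,\ell(2t-E)\Big).
$$
In both integrands the terms with $y^2$ cancel. Since $\ell(g)>0$, each
factor $\gamma(g\pm z_i\pm z_j)/\gamma(\pm z_i\pm z_j)$ is at most
$C\exp(4\pi\ell(g)(|y_i|+|y_j|)/c)$ in modulus. Collecting the linear
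terms, we find that the integrands of \eqref{nr} and \eqref{aw} are
bounded, respectively, by
\begin{equation}\label{bounds}
C\exp\Big(-\frac{2\pi}c\,\ell(E)\sum_i|y_i|\Big)\quad\text{and}\quad
C\exp\Big(-\frac{2\pi}c\,\ell(E-A)\sum_i|y_i|\Big).
\end{equation}

Now take $\omega_3=\ii T$, so that $h(x)=\re x/T$. Apply Theorem
\ref{thm:selberg} with $t_6=\Omega-B$. By the reflection formula this gives
\eqref{nr} with $G,\kappa$ in place of $\gamma,\kappa_0$ and with the
integration restricted to $|y_i|\le T/2$. For $0<\re x<\re E$, formulas
\eqref{nar} and \eqref{g1est} show that
$$
\Big|\log\frac{G(x)}{\gamma(x)}\Big|
=\Big|\sum_{l\ge1}\log\frac{\gamma(x+lE_3)}{\gamma(E-x+lE_3)}\Big|
\le C\sum_{l\ge1}e^{-\delta(lT-|\im x|)} .
$$
The last sum is bounded for $T\ge1$ and $|\im x|\le T+\mathrm{const}$, and
it tends to $0$ for fixed $x$ as $T\to\infty$. This covers the right-hand
side and all factors of the integrand except those of $\Delta$. (For $n=1$
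the parameter $g$ does not occur.) For the factors of $\Delta$, formula
\eqref{vec} gives
$$
\frac{\gamma(\pm x)}{G(\pm x)}=\prod_{\epsilon=\pm1}
(p\,\xi(x)^{\epsilon};p)_\infty(r\,\eta(x)^{\epsilon};r)_\infty .
$$
This is bounded for $T\ge1$, $\re x=0$, $|\im x|\le T$, and it tends to $1$
for fixed $x$. Finally,
$\kappa/\kappa_0=1/((p;p)_\infty(r;r)_\infty)\to1$; this formula holds for
$|q|<1$ and so, by analyticity, in general. Dominated convergence and
\eqref{bounds} prove Theorem \ref{thm:nr}.

By \eqref{bounds}, the left-hand side of \eqref{aw} is holomorphic on the
convex parameter domain of Theorem \ref{thm:aw}. We may thus restrict
ourselves to the nonempty open subset on which $\re A<\re E$. Choose $t_5$
in the sector of $t_1$ with $0<\re t_5<\re(E-A)$. In \eqref{nr} replace
$t_5$ by $t_5+(\ii T,0)$ and let $T\to\infty$. The right-hand side tends to
that of \eqref{aw}.

The integrand of \eqref{nr} is that of \eqref{aw} multiplied by the factors
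$\gamma(t_5+x)/\gamma(A+t_5+x)$ with $x=(\ii T,0)\pm z_i$, and these tend
to $1$. Such a factor is bounded for $\im x\ge0$, and by \eqref{beta} it is
$O(e^{2\pi\ell(A)\im x/c})$ for $\im x\le0$. For each $i$ at most one of
the two values of $\im x$ is negative, and it is at least $-|y_i|$. The
integrand is therefore dominated, uniformly in $T\ge0$, by the sum of the
two functions \eqref{bounds} with a suitable $C$. This proves Theorem
\ref{thm:aw}. \qed

\begin{thebibliography}{99}

\bibitem{CGS} \c{S}. \c{C}etin, I. Gahramanov and D. Sa\u{g}lam,
\emph{An elliptic beta integral on $L(r,-1)\times S^1$ and its
applications}, arXiv:2612.10671.

\bibitem{DS0} J.F. van Diejen and V.P. Spiridonov, \emph{An elliptic
Macdonald--Morris conjecture and multiple modular hypergeometric sums},
Math. Res. Lett. \textbf{7} (2000), 729--746.

\bibitem{DS1} J.F. van Diejen and V.P. Spiridonov, \emph{Elliptic Selberg
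integrals}, Internat. Math. Res. Notices (2001), no.~20, 1083--1110.

\bibitem{DS} J.F. van Diejen and V.P. Spiridonov, \emph{Unit circle
elliptic beta integrals}, Ramanujan J. \textbf{10} (2005), 187--204.

\bibitem{Dim} T. Dimofte, \emph{Complex Chern--Simons theory at level $k$
via the 3d--3d correspondence}, Comm. Math. Phys. \textbf{339} (2015),
619--662.

\bibitem{FHRZ} G. Felder, A. Henriques, C.A. Rossi and C. Zhu, \emph{A
gerbe for the elliptic gamma function}, Duke Math. J. \textbf{141} (2008),
1--74.

\bibitem{FV} G. Felder and A. Varchenko, \emph{The elliptic gamma function
and $SL(3,\Z)\ltimes\Z^3$}, Adv. Math. \textbf{156} (2000), 44--76.

\bibitem{Gus} R.A. Gustafson, \emph{Some $q$-beta integrals on $SU(n)$ and
$Sp(n)$ that generalize the Askey--Wilson and Nasrallah--Rahman
integrals}, SIAM J. Math. Anal. \textbf{25} (1994), 441--449.

\bibitem{JLLL} V. Jejjala, Y. Lei, S. van Leuven and W. Li, \emph{Modular
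factorization of superconformal indices}, arXiv:2210.17551.

\bibitem{K} A.P. Kels, \emph{New solutions of the star-triangle relation
with discrete and continuous spin variables}, J. Phys. A \textbf{48}
(2015), 435201.

\bibitem{KY} A.P. Kels and M. Yamazaki, \emph{Elliptic hypergeometric
sum/integral transformations and supersymmetric lens index}, SIGMA
\textbf{14} (2018), 013.

\bibitem{KY2} A.P. Kels and M. Yamazaki, \emph{Elliptic hypergeometric
sum/integrals for orthogonal groups and Seiberg duality on the lens
space}, arXiv:2611.13803.

\bibitem{KLS} S. Kharchev, D. Lebedev and M. Semenov-Tian-Shansky,
\emph{Unitary representations of $U_q(\mathfrak{sl}(2,\R))$, the modular
double, and the multiparticle $q$-deformed Toda chains}, Comm. Math. Phys.
\textbf{225} (2002), 573--609.

\bibitem{Nar} A. Narukawa, \emph{The modular properties and the integral
representations of the multiple elliptic gamma functions}, Adv. Math.
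\textbf{189} (2004), 247--267.

\bibitem{R1} E.M. Rains, \emph{Transformations of elliptic hypergeometric
integrals}, Ann. of Math. \textbf{171} (2010), 169--243.

\bibitem{R2} E.M. Rains, \emph{Limits of elliptic hypergeometric
integrals}, Ramanujan J. \textbf{18} (2009), 257--306.

\bibitem{Rui} S.N.M. Ruijsenaars, \emph{First order analytic difference
equations and integrable quantum systems}, J. Math. Phys. \textbf{38}
(1997), 1069--1146.

\bibitem{SS} G.A. Sarkissian and V.P. Spiridonov, \emph{General modular
quantum dilogarithm and beta integrals}, Proc. Steklov Inst. Math.
\textbf{309} (2020); arXiv:1910.11747.

\bibitem{S1} V.P. Spiridonov, \emph{On the elliptic beta function},
Russian Math. Surveys \textbf{56} (2001), 185--186.

\bibitem{S2} V.P. Spiridonov, \emph{Theta hypergeometric integrals},
St. Petersburg Math. J. \textbf{15} (2004), 929--967.

\bibitem{S3} V.P. Spiridonov, \emph{Rarefied elliptic hypergeometric
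functions}, Adv. Math. \textbf{331} (2018), 830--873.

\bibitem{Sto} J.V. Stokman, \emph{Hyperbolic beta integrals}, Adv. Math.
\textbf{190} (2005), 119--160.

\end{thebibliography}

\end{document}
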